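\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{titlepage}\thispagestyle{empty}
\begin{center}
{\Large Sharp Limits on Photon Creation in $D$-dimensional de Sitter Spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We determine how far the creation of photons by a $D$-dimensional de Sitter stage can be suppressed by the later evolution of the scale factor. For every $D\neq4$ we find a necessary and sufficient condition, written in terms of the Milne-Pinney amplitude, for the final spectrum to be pushed below a given curve up to an arbitrarily small error. It yields explicit positive lower bounds on the number and energy of the photons, valid for any later history. In even $D\geq6$ the brightness temperature of the photons obeys $\int d\ln\omega/T(\omega)\leq2\pi/H$, the inverse Gibbons-Hawking temperature. In $D=6$ this is the only restriction, and the optimal bounds follow in closed form. The same holds for gravitons in four dimensions. In no dimension $D\neq4$ is the created spectrum Planckian.
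\end{abstract}
\end{titlepage}

\section{Introduction}

An expanding universe can excite a quantum field that is not conformally invariant \cite{Parker}. The de Sitter spacetime is the central example, both because it models inflation and because a geodesic detector in it registers the temperature $T_{GH}=H/2\pi$, where $H$ is the Hubble constant \cite{GH}. Light escapes particle creation only in $D=4$, so the effect is relevant to models with extra dimensions \cite{RS} and to planar systems.

Alencar, Guedes, Landim and Costa Filho \cite{Alencar} quantized the electromagnetic field in the $D$-dimensional de Sitter spacetime with the invariants of Lewis and Riesenfeld \cite{LR}. They expressed the wave functions through a solution $\rho$ of the Milne-Pinney equation. From the time dependence of $\rho$ for $D\neq4$ they inferred particle production and a thermal bath. Dantas {\it et al.} \cite{Dantas} extended the solution and the inference to forms of any degree. Neither work computes a spectrum. In fact the de Sitter solution alone does not fix one: photons are counted after the de Sitter stage has ended, and the later evolution can absorb them as well as create them. For this reason the usual estimates assume a model for the transition \cite{Ford,Chun}.

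Statements that need no such model have recently come from scattering theory. Schmidt and Floerchinger \cite{SF} reconstructed an asymptotically static history from the occupation numbers and their phases. Ageeva and Stepanov \cite{AS} used the Korteweg-de Vries trace identities to bound graviton production during a contraction and re-expansion of given depth and duration. Their bound is sharp for a moment of $\ln(1+n)$, where $n$ is the occupation number, and it implies a bound on the number density. They also assume a static past.

Here we keep the de Sitter past of Ref.~\cite{Alencar} and leave the future arbitrary. Our main result, Eq.~(\ref{A}), characterizes the curves below which the spectrum can be pushed, for all $D\neq4$. From it we obtain the temperature inequalities (\ref{temp}) and (\ref{tempodd}), and the bounds (\ref{even}) and (\ref{odd}) on the number and energy themselves. These bounds are optimal for photons in $D=6$ and gravitons in $D=4$.

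The method comes from broadband impedance matching. The de Sitter stage acts as a fixed load and the future as a lossless matching network. The limits for rational loads are due to Bode, Fano and Youla \cite{Bode,Fano,Youla}, and Eq.~(\ref{bode}) below is Bode's integral in this dictionary. General loads were treated by Helton \cite{Helton} through Nehari's duality \cite{Nehari}; see also Ref.~\cite{AH}. We adapt that duality to a load that vanishes at zero frequency, and we rebuild the scale factor by layer stripping \cite{Krein,SWG}. To our knowledge these ideas have not been applied to cosmological particle creation before.

Section 2 reduces the field to oscillators and fixes the background. In Sec.~3 we derive the criterion for arbitrary $D$ and then work out even $D$, odd $D$ and $D=6$. Section 4 discusses the results and their limits.

\section{Decomposition of the Field and Choice of the Background}

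Take $ds^2=a^2(\eta)(-d\eta^2+d\vec x^{\,2})$ with $D\geq3$, and set $\hbar=1$. In the gauge $A_0=0$, $\nabla\cdot\vec A=0$, the Maxwell action is $\frac12\int d^Dx\,a^{D-4}[(A_i')^2-(\partial_iA_j)^2]$, where the prime is $d/d\eta$. Each real Fourier mode of each of the $D-2$ polarizations has the Hamiltonian
\begin{equation}
\mathcal H=\tfrac12\left(z^{-2}p^2+k^2z^2q^2\right),\qquad z=a^s,\qquad s=\frac{D-4}{2}.\label{ham}
\end{equation}
A form of degree $\ell\leq D-2$ has $s=(D-2\ell-2)/2$. Gravitons and massless minimally coupled scalars have $s=(D-2)/2$. Only $s$ enters what follows, so these fields are covered too.

For $s=0$ nothing is created. The canonical map $(q,p)\to(p/k,-kq)$ exchanges $z$ with $1/z$, a known duality \cite{SF}. We therefore replace $s$ by $|s|$ and assume $s>0$. In particular, photons in $D=3$ and $D=5$ both have $s=1/2$.

The background is de Sitter up to $\eta=0$:
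\begin{equation}
a=\frac{1}{1-\eta},\qquad\eta\leq0.
\end{equation}
Here $H=1$, so that $\omega=Hk$ is the physical frequency at the end of the de Sitter stage. For $\eta>0$ we ask only that $\ln a$ be locally absolutely continuous. Define
\[
W=z'/z,\qquad\kappa=-ik,\qquad X=zq,\qquad Y=p/(\kappa z).
\]
The classical equations become
\begin{equation}
X'=WX+\kappa Y,\qquad Y'=\kappa X-WY.\label{sys}
\end{equation}
They conserve the Wronskian of two solutions and, for real $k$, the quantity $\re(\bar XY)$.

We will continue $\kappa$ to the half-plane $\re\kappa>0$. A function there is called \emph{positive-real} if it is analytic, has positive real part, and is real for real $\kappa$. The Hardy spaces of this half-plane are denoted by $\HH^1$, $\HH^2$, $\HH^\infty$. Integrals over $k$ without limits run over the real line and involve boundary values at $\kappa=-ik$. We use the following standard facts \cite{Duren,Garnett}.
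\begin{itemize}
\item An integrable $F$ belongs to $\HH^1$ if and only if $\int FG\,dk=0$ for all $G\in\HH^\infty$.
\item For $R\in\HH^\infty$, $\ln|R|$ is at most the Poisson integral of its boundary values. Outer functions are those for which equality holds.
\item A positive harmonic function is the Poisson integral of a positive measure, with a possible mass at infinity (Herglotz). It is thus at least the Poisson integral of its boundary values.
\item A function of $\HH^1$, $\HH^2$ or $\HH^\infty$ divided by a bounded outer function lies in $\HH^1$ or $\HH^2$ if its boundary values lie in $L^1$ or $L^2$, respectively (Smirnov).
\item For $F\in\HH^1$, $2\int_0^\infty|F(\lambda)|d\lambda\leq\int|F|dk$ (Fej\'er-Riesz).
\end{itemize}

\section{Photon Creation by the de Sitter Spacetime}

\subsection{The Ermakov Approach}

Let $(X,Y)$ solve Eq.~(\ref{sys}) with $\re(\bar XY)=1$, and put $w_\eta=Y/X$. Then $\rho=|X|/(z\sqrt k)$ solves the Milne-Pinney equation $(z^2\rho')'+k^2z^2\rho=z^{-2}\rho^{-3}$. For any scale factor, the Lewis-Riesenfeld solutions of the Schr\"odinger equation are \cite{LR,Alencar}
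\begin{equation}
\psi_j=\frac{e^{-i(j+\frac12)\int d\eta/(z\rho)^2}}{(\sqrt\pi\,2^jj!\,\rho)^{1/2}}\,
\exp\left(-\tfrac12kz^2\bar w_\eta q^2\right)H_j(q/\rho),
\end{equation}
with $H_j$ the Hermite polynomials. The Bunch-Davies state is $\psi_0$, built from the solution that is proportional to $q=(1-\eta)^\nu K_\nu(\kappa(1-\eta))$ for $\eta\leq0$, where $\nu=s+\frac12$. Dropping the subscript at $\eta=0$, we have
\begin{equation}
w=\frac{K_{\nu-1}(\kappa)}{K_\nu(\kappa)},\qquad
u(k)\equiv\re w=\frac1{k\rho^2}=\frac{2}{\pi k\,[J_\nu^2(k)+N_\nu^2(k)]}.\label{w}
\end{equation}
This is the solution of Ref.~\cite{Alencar}, normalized as in Ref.~\cite{Dantas}. We extend $u$, and all spectra, evenly to $k<0$.

The function $K_\nu$ has no zeros in $\re\kappa\geq0$ \cite{DLMF}. Hence $w$ is analytic in the half-plane and continuous on its closure, with the values $0$ at the origin and $1$ at infinity. It follows that $\re w$ is the Poisson integral of $u$, and that $w$ is positive-real. Moreover, $1/u$ lies between two positive multiples of $1+|k|^{-2s}$.

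Writing $\langle\mathcal H\rangle=k(n_\eta+\frac12)$ in the state $\psi_0$ gives
\begin{equation}
n_\eta(k)=\frac{|1-w_\eta|^2}{4\re w_\eta}.
\end{equation}
We call a continuation of $a$ an \emph{exit} if $n_\eta(k)$ has a finite late-time limit $n(k)$ for almost every $k$. This includes histories that end in a static phase or in a decelerated power-law expansion. For those, $n$ is the usual Bogoliubov number $|\beta_k|^2$. The number and energy densities of the created photons are
\begin{equation}
c_D\left(\frac Ha\right)^{D-1}\cM_{D-2},\qquad c_D\left(\frac Ha\right)^{D}\cM_{D-1},\qquad
\cM_\gamma=\int_0^\infty k^\gamma n\,dk,\label{dens}
\end{equation}
where $c_D=(D-2)\,\mathrm{vol}(S^{D-2})/(2\pi)^{D-1}$. Both exponents satisfy $\gamma\geq2s$, which we assume from now on.

To separate the past from the future, take a second solution and put $m_\eta=-\tilde Y/\tilde X$, with $\re m_\eta>0$. The two conservation laws show that
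\[
\frac{|m_\eta+w_\eta|^2}{4\re m_\eta\,\re w_\eta}=1+\frac{|m_\eta-\bar w_\eta|^2}{4\re m_\eta\,\re w_\eta}
\]
is independent of $\eta$. Define, at $\eta=0$,
\begin{equation}
\cN[m]=\frac{|m-\bar w|^2}{4u\re m},\qquad\text{so that}\qquad
\frac{\cN[m]}{1+\cN[m]}=\left|1-\frac{2u}{m+w}\right|^2.\label{N}
\end{equation}
If $m_\tau=1$ at some time $\tau$, then $n_\tau=\cN[m]$. If $m_\eta\to1$ at late times, the conserved quantity confines $w_\eta$ to a compact part of the open half-plane, and so $n=\cN[m]$.

By Eq.~(\ref{sys}), $g=(m_\eta-1)/(m_\eta+1)$ obeys
\begin{equation}
g'=2\kappa g-W(1-g^2).\label{ric}
\end{equation}
For $\re\kappa\geq0$ and $|g|<1$ this implies $|g|'\geq-|W|(1-|g|^2)$. Integrating back from $g=0$ at time $\tau$, we get $|g|\leq\tanh\int_0^\tau|W|d\eta<1$. Therefore, whatever the history, $n_\tau=\cN[m]$ with a positive-real $m$.

\subsection{The Matching Approach for Arbitrary $D$}\label{sec:crit}

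Call a measurable function $0\leq n(k)<\infty$ \emph{admissible} if $\cN[m]\leq n$ almost everywhere for some positive-real $m$. We now eliminate $m$ from this definition. Put $r=\sqrt{n/(1+n)}$.

Let $n$ be admissible. For $\epsilon>0$ the function $G=1/(m+\epsilon+w)$ is in $\HH^\infty$. With $R=1-2uG$ and any $F\in\HH^1$,
\[
(1-|R|)|F|\leq|F|-\re(RF)=|F|-\re F+2u\re(GF).
\]
Divide by $u$ and integrate. The last term drops out. As $\epsilon\to0$, Eq.~(\ref{N}) shows that $|R|$ tends to a limit not larger than $r$. Fatou's lemma and $1/u=|k|\rho^2$ then give
\begin{equation}
\boxed{\;\int\left(1-\sqrt{\frac{n}{1+n}}\right)|F|\,|k|\rho^2\,dk\;\leq\;\int\left(|F|-\re F\right)|k|\rho^2\,dk\;}\label{A}
\end{equation}
for all $F\in\HH^1$. This holds for each $n_\tau$. By Fatou's lemma again, it holds for the spectrum of every exit.

Conversely, suppose that $n$ obeys Eq.~(\ref{A}) for all bounded $F\in\HH^1$. We construct $m$ in three steps. Let $d\mu=dk/[\pi(1+k^2)]$, and let $\Delta_k$ be the disc $\{G:|1-2uG|\leq r\}$, which lies in $\re G>0$.

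First take $F=[1-(\kappa/(1+\kappa))^L]^2$ with an integer $L\geq2s$. The right side of Eq.~(\ref{A}) is finite, and $(1+k^2)|F|$ is bounded below. Thus $(1-r)/2u\in L^1(\mu)$. The convex set $\mathcal C$ of functions $C\in L^1(\mu)$ with $C(k)\in\Delta_k$ is therefore not empty.

Second, the distance in $L^1(\mu)$ from $\mathcal C$ to $\HH^\infty$ is zero. Otherwise the Hahn-Banach theorem would give an $F$, with $(1+k^2)F$ bounded, that annihilates $\HH^\infty$ and satisfies $\re\int FC\,dk\geq1$ on $\mathcal C$. Such an $F$ lies in $\HH^1$. Choose $C=(1-r\bar F/|F|)/2u$ for $|k|>\delta$ and $C=(1-r)/2u$ elsewhere. Letting $\delta\to0$ gives
\[
\int(1-r)|F|\frac{dk}u-\int(|F|-\re F)\frac{dk}u\geq2,
\]
where the first integral is finite. This contradicts Eq.~(\ref{A}).

Third, take $G_j\in\HH^\infty$ and $C_j\in\mathcal C$ with $\int|G_j-C_j|d\mu\to0$. Let $E_j$ be the analytic function, real at $\kappa=1$, whose real part is the Poisson integral of $|G_j-C_j|$. Then $\re(G_j+E_j)\geq0$. The bounded function $e_j=E_j/(1+E_j)$ satisfies $|e_j|^2\leq\re e_j$, so $\int|e_j|^2d\mu\leq e_j(1)\to0$. Along a subsequence, the distance from $G_j+E_j$ to $\Delta_k$ thus tends to zero for almost every $k$.

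The functions $1/(1+G_j+E_j)$ are bounded by one, so a further subsequence converges weakly in $L^2(\mu)$ to some $\phi\in\HH^\infty$. By Mazur's lemma, convex combinations of its tails converge almost everywhere. The sets $1/(1+\Delta_k)$ are closed discs, so they contain the boundary values of $\phi$. They lie inside $|\phi-\frac12|<\frac12$. Hence $G=1/\phi-1$ is analytic, has positive real part, and has boundary values in $\Delta_k$. Averaging $G(\kappa)$ with $\overline{G(\bar\kappa)}$ preserves this and makes $G$ positive-real.

Now $|1-2uG|<1$ means $\re(1/G)>u$ on the boundary. Taking Poisson integrals gives $\re(1/G)>\re w$ inside. So $m=1/G-w$ is positive-real, and $\cN[m]\leq n$ by Eq.~(\ref{N}).

We have shown that \emph{$n$ is admissible if and only if it obeys Eq.~(\ref{A}), and that the spectrum of every exit is admissible.}

\subsection{Reconstruction of the Scale Factor}\label{sec:rec}

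It remains to show that actual histories obey no further restriction. Let $m$ be positive-real with $\int_0^\infty k^\gamma\cN[m]dk<\infty$. We approximate $m$ by rational functions and then build an exit for each of them. Fix an integer $L>(\gamma+1)/2$.

On the imaginary axis $\bar w$ has an asymptotic series $1+\sum c_j\kappa^{-j}$ with real $c_j$. Re-expand it in powers of $1/(\kappa+\Lambda)$ and truncate at order $L$. Call the result $b$. Its $j$th coefficient is $O(\Lambda^{j-1})$, so $|b-1|\leq\frac12$ in the half-plane when $\Lambda$ is large. Since $b-\bar w=O(k^{-L})$ and $\gamma\geq2s$, the function $k^\gamma\cN[b]$ is integrable.

The expression $\cN[m]$ is convex in $m$, being a square divided by a positive linear function. It is unchanged under $(m,w)\to(1/m,1/w)$, so it is also convex in $1/m$. Define $\hat m$ by
\[
\frac1{\hat m}=\frac{1-\epsilon}{(1-\epsilon)m+\epsilon b}+\frac\epsilon b .
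\]
Then $\cN[\hat m]\leq\cN[m]+2\epsilon\,\cN[b]$. By dominated convergence, $\cN[\hat m]\to\cN[m]$ in $L^1(k^\gamma dk)$ as $\epsilon\to0$. For fixed $\epsilon$, $1/\hat m$ is bounded and its real part is bounded away from zero. The values of $\hat m$ thus lie in a compact part of the open half-plane.

The difference $d=\hat m-b$ is bounded and has finite norm
\[
\|d\|^2=\int|1+\kappa|^\gamma|d|^2dk,
\]
so $(1+\kappa)^{\gamma/2}d\in\HH^2$. We modify $d$ three times.
\begin{enumerate}
\item Replace $d(\kappa)$ by $d(\kappa+\delta)$. The new $d$ is continuous on the closed half-plane and vanishes at infinity, and $b+d=\hat m(\kappa+\delta)+O(\delta)$ uniformly.
\item Divide $d$ by $(1+\delta'\kappa)^L$. For small $\delta'$ this is a uniformly small change. Now $(1+\kappa)^Ld$ is continuous also at infinity.
\item Approximate $(1+\kappa)^Ld$ uniformly by a real polynomial in $(1-\kappa)/(1+\kappa)$.
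\end{enumerate}
Each change can be made arbitrarily small in norm while the values of $b+d$ stay in a fixed compact part of the open half-plane. Since $|k|^\gamma/u\leq\mathrm{const}\,|1+\kappa|^\gamma$, the numerator in Eq.~(\ref{N}), divided by $u$, converges in $L^1(k^\gamma dk)$. The factor $1/\re(b+d)$ converges boundedly in measure. So $\cN[b+d]\to\cN[\hat m]$ in $L^1(k^\gamma dk)$.

We may therefore suppose that $(m-1)/(m+1)=P/Q$ with real polynomials in $\kappa$. Here $Q$ is monic of degree $l$ with all zeros in $\re\kappa<0$, $\deg P<l$, and $|P|<|Q|$ on the imaginary axis. Evolve them from $\eta=0$ by
\begin{equation}
P'=2\kappa P-WQ,\qquad Q'=-WP,\qquad W=2P_{l-1},\label{flow}
\end{equation}
where $P_{l-1}$ is the coefficient of $\kappa^{l-1}$. This choice of $W$ keeps $\deg P<l$, and $g=P/Q$ solves Eq.~(\ref{ric}).

On the imaginary axis $|Q|^2-|P|^2$ is conserved and positive. The zeros of $Q$ cannot cross the axis, so $|P|<|Q|$ throughout $\re\kappa\geq0$. For real $\kappa>0$ we have $(Q^2-P^2)'=-4\kappa P^2$, which bounds $\int P^2d\eta$. Using $l$ values of $\kappa$, all coefficients of $P$ are square integrable in time. Hence $Q'$ is integrable, $Q$ and $P$ stay bounded, and the flow exists for all $\eta>0$. Also $P\to0$, because its derivative is bounded, and $Q$ has a limit $Q_\infty$. By the conservation law the zeros of $Q_\infty$ lie in $\re\kappa<0$.

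The first equation in (\ref{flow}) reads $P'=2(\kappa P\bmod Q)$. Its limiting matrix has as eigenvalues twice the zeros of $Q_\infty$, so $P$ and $W$ decay exponentially. Thus $a=\exp(s^{-1}\int_0^\eta W)$ is an asymptotically static exit. It has $m_\eta\to1$, and its spectrum is $\cN[m]$.

Together with Sec.~\ref{sec:crit}, this gives our main result.

\medskip
\noindent\emph{Let $s>0$, $\gamma\geq2s$ and $\int_0^\infty k^\gamma n\,dk<\infty$. There are exits whose spectra $n_j$ satisfy
\begin{equation}
\int_0^\infty k^\gamma\max(n_j-n,0)\,dk\to0\label{C}
\end{equation}
if and only if $n$ obeys Eq.~(\ref{A}). In particular, the infimum of $\cM_\gamma$ over all exits equals its infimum over the solutions of Eq.~(\ref{A}).}
\medskip

\noindent For the ``only if'' part, apply Fatou's lemma to Eq.~(\ref{A}) along a subsequence on which the integrand of Eq.~(\ref{C}) tends to zero almost everywhere.

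\subsection{The Even $D$ Case}

Define the brightness temperature $T(\omega)$, referred to the end of the de Sitter stage, by $n=1/(e^{\omega/T}-1)$. We will use
\begin{equation}
y=\frac\omega T=\ln\left(1+\frac1n\right)=-2\ln r,\qquad
\Theta(\lambda)=\frac1\pi\int_0^\infty\frac{\lambda\,y\,dk}{k^2+\lambda^2}.
\end{equation}
Thus $-\Theta(\lambda)$ is the Poisson integral of $\ln r$ at $\kappa=\lambda>0$.

For even $D$, $s$ is an integer. Showing the dependence on $s$, the recurrence for $K_\nu$ gives $1/w^{(s)}=w^{(s-1)}+(2s-1)/\kappa$, with $w^{(0)}=1$. The last term is imaginary on the boundary. The invariance of $\cN$ under inversion then gives
\begin{equation}
\cN^{(s)}[m]=\cN^{(s-1)}\left[\frac1m+\frac{2s-1}\kappa\right].\label{descent}
\end{equation}

Let $n$ be admissible and apply this $s$ times. We reach a positive-real $\tilde m$ with $\cN^{(0)}[\tilde m]\leq n$ and $\tilde m(\lambda)>1/\lambda$. The function $R=(\tilde m-1)/(\tilde m+1)$ is in $\HH^\infty$, and $|R|\leq r$ on the boundary. For $0<\lambda<1$, therefore,
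\[
\Theta(\lambda)\leq-\ln R(\lambda)\leq\ln\frac{1+\lambda}{1-\lambda}.
\]
Dividing by $\lambda$ and letting $\lambda\to0$, we obtain by monotone convergence
\begin{equation}
\int_0^\infty\ln\left(1+\frac1n\right)\frac{dk}{k^2}\leq2\pi.\label{bode}
\end{equation}
In physical units, every exit in every even $D\geq6$ satisfies
\begin{equation}
\boxed{\;\int_0^\infty\frac{d\omega}{\omega\,T(\omega)}\leq\frac{2\pi}H=\frac1{T_{GH}}\;}\label{temp}
\end{equation}
For example, the harmonic mean of $T$ over any one e-fold of frequency is at least $T_{GH}$.

We now minimize $\cM_\gamma$ under Eq.~(\ref{bode}). Define $n_*$, and the corresponding $y_*$, by
\begin{equation}
n_*(n_*+1)=\left(\frac{k_\gamma}k\right)^{\gamma+2},\qquad
k_\gamma=\frac1{2\pi}B\left(\frac1{\gamma+2},\frac\gamma{\gamma+2}\right),\label{opt}
\end{equation}
where $B$ is Euler's beta function. Since $dn/dy=-n(n+1)$, integration by parts gives
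\begin{align*}
\int_0^\infty\frac{y_*\,dk}{k^2}&=\int_0^\infty\frac{dy_*}k=\frac1{k_\gamma}\int_0^\infty[n(n+1)]^{\frac1{\gamma+2}-1}dn=2\pi,\\
\int_0^\infty k^\gamma n_*\,dk&=\frac{k_\gamma^{\gamma+2}}{\gamma+1}\int_0^\infty\frac{dy_*}k=\frac{2\pi k_\gamma^{\gamma+2}}{\gamma+1}.
\end{align*}
The function $n=1/(e^y-1)$ is convex, so $k^\gamma n\geq k^\gamma n_*-k_\gamma^{\gamma+2}(y-y_*)/k^2$. Integrating and using Eq.~(\ref{bode}), we find for every exit
\begin{equation}
\cM_\gamma\geq\frac{2\pi}{\gamma+1}\left[\frac1{2\pi}B\left(\frac1{\gamma+2},\frac\gamma{\gamma+2}\right)\right]^{\gamma+2}.\label{even}
\end{equation}
For $\gamma=2,3,4,5$ the right side is approximately $1.02$, $1.12$, $1.81$ and $3.81$.

\subsection{The Odd $D$ Case}

For odd $D$, $s$ is half an odd integer and $w$ is not rational. The Bessel functions can still be removed from Eq.~(\ref{A}). The function $h=\sqrt{\pi/2\kappa}\;e^{-\kappa}/K_\nu(\kappa)$ is in $\HH^\infty$, and $|h|^2=u$ on the boundary. The continuation formula $K_\nu(\kappa e^{\pm i\pi})=e^{\mp i\pi\nu}K_\nu(\kappa)\mp i\pi I_\nu(\kappa)$ \cite{DLMF} gives
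\begin{equation}
\frac h{\bar h}=-i\sin(\pi s)\,\mathrm{sgn}(k)\,e^{-2\kappa}+\pi e^{-2\kappa}\frac{I_\nu(\kappa)}{K_\nu(\kappa)}.\label{phase}
\end{equation}

Put $F=h^2\Phi$ with $\Phi\in\HH^1$. Equation (\ref{A}) becomes $\re\int(h/\bar h)\Phi\,dk\leq\int r|\Phi|dk$. The last term of Eq.~(\ref{phase}) is in $\HH^\infty$ and does not contribute. In the first term we rotate both half-lines onto the positive $\kappa$ axis, which gives $2\sin(\pi s)\int_0^\infty e^{-2\lambda}\Phi(\lambda)d\lambda$. The rotation is immediate for rational $\Phi$. It extends to $\HH^1$ by density and the Fej\'er-Riesz inequality. Since $\Phi$ can be multiplied by a constant phase, every admissible $n$ satisfies
\begin{equation}
2\left|\int_0^\infty e^{-2\lambda}\Phi(\lambda)\,d\lambda\right|\leq\int\sqrt{\frac n{1+n}}\;|\Phi|\,dk,\qquad\Phi\in\HH^1.\label{carl}
\end{equation}

To bound the moments, let $f(t)=(t+2)^{-1-\gamma/2}$ for $t>0$, and let $\hat f$ be its Laplace transform. Put $A=\int_0^\infty f^2dt=2^{-\gamma-1}/(\gamma+1)$. Take $\Phi=\kappa^{\gamma/2}(1+\epsilon\kappa)^{-1-\gamma/2}\hat f$ and let $\epsilon\to0$. The left side of Eq.~(\ref{carl}) tends to $2\Gamma(1+\gamma/2)A$. By $r^2\leq n$, the Cauchy-Schwarz inequality and Plancherel's theorem, the right side is at most $(2\cM_\gamma)^{1/2}(2\pi A)^{1/2}$. Hence every exit in odd $D$ has
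\begin{equation}
\cM_\gamma\geq\frac{\Gamma(1+\gamma/2)^2}{\pi(\gamma+1)2^{\gamma+1}}.\label{odd}
\end{equation}

To bound the temperature, let $O_\delta$ be the outer function of modulus $\max(r,\delta)$ that is positive on the real axis. Take $\Phi=1/[O_\delta(\kappa)(\kappa+\lambda)^2]$ and let $\delta\to0$:
\[
\int_0^\infty\frac{e^{\Theta(x)-2x}}{(x+\lambda)^2}dx\leq\frac\pi{2\lambda}.
\]
The ratio $\Theta(x)/x$ decreases with $x$. Keeping only $x=\lambda t\leq\lambda$, we get $\int_0^1e^{ct}(1+t)^{-2}dt\leq\pi/2$ with $c=\Theta(\lambda)-2\lambda$. Jensen's inequality for the probability density $2(1+t)^{-2}$ gives $c\,(2\ln2-1)\leq\ln\pi$, so $c<3$. Therefore, for every $\Omega=H\lambda>0$,
\begin{equation}
\int_0^\infty\frac{\omega\,d\omega}{(\omega^2+\Omega^2)\,T(\omega)}\leq\frac1{T_{GH}}+\frac{3\pi}\Omega.\label{tempodd}
\end{equation}

For $s=1/2$ nothing is lost in passing from Eq.~(\ref{A}) to Eq.~(\ref{carl}). To see this, assume Eq.~(\ref{carl}), denote the right side of Eq.~(\ref{A}) by $S(F)$, and let $F\in\HH^1$ be bounded. Put $\chi=[\kappa/(1+\kappa)]^\epsilon$. Since $|h|^2$ is comparable to $|\kappa/(1+\kappa)|$, we have $\chi F/h^2\in\HH^1$, so Eq.~(\ref{A}) holds for $\chi F$. The function $\sqrt{1-\cos\alpha}$ is subadditive, and Minkowski's inequality gives
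\[
S(\chi F)^{1/2}\leq S(F)^{1/2}+\left[\int(1-\cos\arg\chi)\,|\chi F|\,\frac{dk}u\right]^{1/2}.
\]
The bracket is $O(\epsilon)$, because $|\arg\chi|\leq\pi\epsilon/2$ and $\int|\chi F|dk/u=O(1/\epsilon)$. By Fatou's lemma, Eq.~(\ref{A}) holds for all bounded $F$, which is all that Sec.~\ref{sec:crit} required. So \emph{for photons in $D=3$ and $D=5$, Eq.~(\ref{carl}) is the complete criterion.}

\subsection{The $D=6$ Case}

For $s=1$ the criterion reduces to a single integral. Suppose that $n$ satisfies Eq.~(\ref{bode}), and let $O$ be the outer function of modulus $r$ that is positive on the real axis. Then
\begin{equation}
O(\lambda)=e^{-\Theta(\lambda)}\geq e^{-2\lambda}.\label{outer}
\end{equation}
The function $\tilde m=(1+O)/(1-O)$ is positive-real, and $\tilde m(\lambda)\geq\coth\lambda>1/\lambda$. In its Herglotz representation the mass at the origin contributes $c/\kappa$, with $c=\lim_{\lambda\to0}\lambda\tilde m(\lambda)\geq1$. So $m=1/(\tilde m-1/\kappa)$ is positive-real, and Eq.~(\ref{descent}) gives $\cN[m]=n$.

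By Sec.~\ref{sec:rec}, \emph{a function $n\geq0$ in $L^1(k^\gamma dk)$ is a limit in that space of spectra of exits if and only if it obeys Eq.~(\ref{temp}).} In particular $n_*$ is such a limit, and Eq.~(\ref{even}) is the exact infimum. With $c_6=1/(3\pi^3)$, the greatest lower bounds of the photon number and energy densities are
\begin{equation}
\frac{B(\frac16,\frac23)^6}{480\,\pi^8}\frac{H^5}{a^5}\simeq0.0195\,\frac{H^5}{a^5},\qquad
\frac{B(\frac17,\frac57)^7}{1152\,\pi^9}\frac{H^6}{a^6}\simeq0.041\,\frac{H^6}{a^6}.
\end{equation}

Equality in Eq.~(\ref{temp}) is reached by universes that never stop expanding. Take
\begin{equation}
a=\frac13\left(2x^2+\frac1x\right),\qquad x=1+\eta\geq1,\label{exit}
\end{equation}
which joins the de Sitter stage with two continuous derivatives. Here $a''/a=2/x^2$, so $\tilde X=e^{-\kappa x}(1+1/\kappa x)$ solves $\tilde X''=(\kappa^2+a''/a)\tilde X$. It has $m_\eta\to1$, and
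\[
m=\frac2\kappa+\frac\kappa{1+\kappa},\qquad w=\frac\kappa{1+\kappa},\qquad n=\cN[m]=k^{-6}.
\]
Indeed $\int_0^\infty k^{-2}\ln(1+k^6)dk=2\pi$.

This exit also maximizes the probability $\mathcal P$ that no photon is created. Each oscillator stays unexcited with probability $(1+n)^{-1/2}$. The function $\ln(1+n)$ is convex in $y$, with derivative $-n$. For any exit, therefore,
\[
k^4\ln(1+n)\geq k^4\ln(1+k^{-6})-k^{-2}\left[y-\ln(1+k^6)\right].
\]
With Eq.~(\ref{bode}) this gives $\int_0^\infty k^4\ln(1+n)dk\geq2\pi/5$. Per unit of the volume $V$ at $\eta=0$,
\begin{equation}
-\frac{\ln\mathcal P}V\geq\frac{H^5}{15\pi^2},
\end{equation}
with equality for Eq.~(\ref{exit}).

Gravitons in $D=4$ also have $s=1$. They obey Eq.~(\ref{temp}), and the exact infima of their number and energy densities are
\begin{equation}
\frac{B(\frac14,\frac12)^4}{24\,\pi^5}\frac{H^3}{a^3}\simeq0.103\,\frac{H^3}{a^3},\qquad
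\frac{B(\frac15,\frac35)^5}{64\,\pi^6}\frac{H^4}{a^4}\simeq0.113\,\frac{H^4}{a^4}.
\end{equation}
For comparison, one may formally apply the identity $\int_0^\infty k^2\ln(1+n)dk=\frac\pi8\int(a''/a)^2d\eta$ of Ref.~\cite{AS} to a de Sitter past. This gives $\cM_2\geq\pi/6\simeq0.52$, about half of the exact value $1.02$.

Finally, Eq.~(\ref{outer}) and the Fej\'er-Riesz inequality for $O\Phi$ imply Eq.~(\ref{carl}). Every spectrum admissible in $D=6$ is thus admissible in $D=5$ and $D=3$. In those dimensions the infimum of $\cM_\gamma$ lies between the right sides of Eqs.~(\ref{odd}) and (\ref{even}).

\section{Concluding remarks}

We have shown that the Milne-Pinney amplitude at the end of a de Sitter stage determines, through Eq.~(\ref{A}), exactly how far the created spectrum can be suppressed afterwards. The particle production inferred in Refs.~\cite{Alencar,Dantas} cannot be undone. For $D\neq4$, every later history leaves at least the number and energy given by Eqs.~(\ref{even}) and (\ref{odd}).

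The thermal bath needs a qualification. The response of a detector during the de Sitter stage is a separate effect, present also for conformal fields \cite{GH}. The photons left behind never have a Planck spectrum, since the integrals in Eqs.~(\ref{temp}) and (\ref{tempodd}) diverge for constant $T$. The Gibbons-Hawking temperature appears instead as the constant in an integral inequality, and in $D=6$ this constant is optimal.

The results have three limits. First, the criterion is complete for every $D\neq4$, but we have solved the minimization only for $s=1$. We do not claim that Eqs.~(\ref{even}), (\ref{odd}) and (\ref{tempodd}) are optimal in the other cases. Second, the field is a test field, and the exits of Sec.~\ref{sec:rec} are not required to expand or to satisfy an energy condition. Imposing such conditions keeps every inequality valid but may raise the infima. Third, the constants assume an exact de Sitter past of infinite duration. The derivation of Eq.~(\ref{A}) as a necessary condition uses only that $w$ is positive-real, so it applies to any other past with that property, with the corresponding $\rho$. The exact minimum in $D=5$, the case relevant to brane models, remains to be evaluated from Eq.~(\ref{carl}).

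\begin{thebibliography}{99}
\bibitem{Parker} L. Parker, Phys. Rev. {\bf 183}, 1057 (1969).
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977).
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999).
\bibitem{Alencar} G. Alencar, I. Guedes, R. R. Landim and R. N. Costa Filho, Int. J. Mod. Phys. A {\bf 27}, 1250177 (2012), arXiv:1107.2558.
\bibitem{LR} H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. {\bf 10}, 1458 (1969).
\bibitem{Dantas} E. W. D. Dantas, G. Alencar, I. Guedes and M. Estrada, ``Quantized $p$-form gauge field in D-dimensional de Sitter spacetime,'' arXiv:2404.05751.
\bibitem{Ford} L. H. Ford, Phys. Rev. D {\bf 35}, 2955 (1987).
\bibitem{Chun} E. J. Chun, S. Scopel and I. Zaballa, ``Gravitational reheating in quintessential inflation,'' arXiv:0904.0675.
\bibitem{SF} C. F. Schmidt and S. Floerchinger, ``Inverse scattering \& isospectrality in (analog) cosmology,'' arXiv:2611.13871.
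\bibitem{AS} Y. A. Ageeva and M. A. Stepanov, ``Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production,'' arXiv:2612.00124.
\bibitem{Bode} H. W. Bode, {\it Network Analysis and Feedback Amplifier Design} (Van Nostrand, 1945).
\bibitem{Fano} R. M. Fano, J. Franklin Inst. {\bf 249}, 57 and 139 (1950).
\bibitem{Youla} D. C. Youla, IEEE Trans. Circuit Theory {\bf 11}, 30 (1964).
\bibitem{Helton} J. W. Helton, IEEE Trans. Circuits Syst. {\bf 28}, 1125 (1981).
\bibitem{Nehari} Z. Nehari, Ann. of Math. {\bf 65}, 153 (1957).
\bibitem{AH} J. C. Allen and D. M. Healy, Jr., ``Hyperbolic geometry, Nehari's theorem, electric circuits, and analog signal processing,'' in {\it Modern Signal Processing}, MSRI Publications {\bf 46} (2003).
\bibitem{Krein} M. G. Krein, Dokl. Akad. Nauk SSSR {\bf 105}, 637 (1955).
\bibitem{SWG} J. Sylvester, D. Winebrenner and F. Gylys-Colwell, SIAM J. Appl. Math. {\bf 56}, 736 (1996).
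\bibitem{Duren} P. L. Duren, {\it Theory of $H^p$ Spaces} (Academic Press, 1970).
\bibitem{Garnett} J. B. Garnett, {\it Bounded Analytic Functions} (Academic Press, 1981).
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Chapter 10.
\end{thebibliography}
\end{document}
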